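\documentclass[12pt, leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb, amsmath, amsthm, enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\normalfont(\roman*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\V{\mathbb{V}}
\def\Sph{\mathbb{S}}
\def\d{\,\mathrm{d}}
\def\D{\mathrm{D}}
\def\1{\mathbf{1}}
\def\EF{\mathcal{E}\hspace{-0.1em}\mathcal{F}}
\def\F{\mathcal{F}}
\def\I{\mathcal{I}_L}
\def\J{\mathcal{J}_L}
\def\CF{\mathrm{CF}_{\mathrm{c}}(\V)}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}[2]{\langle #1,#2\rangle}
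\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Av}{Av}

\title{Sampling and aliasing for the Euler-Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lebovici proved that a compactly supported $\gamma$-constructible function can be reconstructed from its Euler-Fourier transform, using a continuum of frequencies. We show that a lattice of frequencies suffices under exactly the classical Nyquist condition, although the transform is not band-limited. For an arbitrary compactly supported constructible function satisfying this condition, our formula recovers the function up to a self-dual one, which is best possible. We then remove the Nyquist condition and determine the kernel of the sampled transform for every lattice. It is the sum of the group of self-dual functions and of a convolution ideal generated by lattice polytopes. We also characterize the translated lattices that have no aliasing, and we prove a Beurling inequality with optimal constant for irregular samples.
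\end{abstract}

\tableofcontents

\section{Introduction}

Euler calculus, due to O. Viro \cite{V88} and P. Schapira \cite{S91}, integrates constructible functions against the Euler characteristic. By Schapira's inversion formula \cite{S95}, a compactly supported constructible function is determined by its integrals over hyperplanes. This is the source of the injectivity theorems for the Euler characteristic transform in topological data analysis \cite{GLM18, CMT22}. Combining Euler and Lebesgue integration, V. Lebovici \cite{L21} defined the \emph{Euler-Fourier transform} of such a function $\phi$ on a vector space $\V$:
\begin{equation*}
\EF[\phi](\xi)=\int_\R e^{-it}\,\xi_*\phi(t)\d t,\qquad \xi\in\V^*.
\end{equation*}
His reconstruction theorem \cite[Thm.~6.5]{L21} recovers $\phi$ from $\EF[\phi]$ when $\phi$ is $\gamma$-constructible for a proper cone $\gamma$ with non-empty interior. The proof inverts Fourier transforms along lines, so it uses a continuum of frequencies.

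The classical Fourier transform of a compactly supported function is band-limited, and is therefore determined by its values on a sufficiently fine lattice \cite{PM62}. This argument does not apply to $\EF$. For instance, a symmetric subanalytic convex body $K$ with support function $h_K$ has transform $2\sin h_K$, which is not even differentiable.

\medskip

We show that sampling is nevertheless possible, and we determine exactly what it loses. Let $L\subset\V$ be a lattice, $L^*$ its dual lattice and $\D$ the duality on constructible functions. If $\phi$ is supported in a set $\Omega$ such that $(\Omega-\Omega)\cap L=\{0\}$, we reconstruct $\phi-\D\phi$ from the restriction of $\EF[\phi]$ to $L^*$. If $\phi$ is $\gamma$-constructible, or merely right-continuous in one direction, we reconstruct $\phi$ itself. For open $\Omega$, the condition is necessary (Theorem~\ref{thm:sampling}).

Our main result (Theorem~\ref{thm:aliasing}) holds for every lattice and every compactly supported constructible function. It states that $\EF[\phi]$ vanishes on $L^*$ if and only if
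\begin{equation*}
\phi=\phi_0+\sum_{j=1}^m\big(\1_{P_j}-\1_{\{0\}}\big)\star\psi_j,
\end{equation*}
where $\D\phi_0=\phi_0$, the $P_j$ are convex polytopes with vertices in $L$, and the $\psi_j$ are compactly supported and constructible. Classical aliasing comes only from translations by lattice vectors. Here it comes from Minkowski sums with arbitrary lattice polytopes.

We do not know of an earlier sampling theorem for $\EF$. The results of \cite{CMT22} on finitely many directions concern simplicial complexes with a priori bounds, and use a whole Euler curve in each direction. Lattice samples of the \emph{classical} Fourier transform of indicator functions are studied in \cite{KS24, AR26}. Our main tool is the measure-valued support function, introduced by A. Khovanskii and A. Pukhlikov \cite{KP93} for polyhedral functions, and developed by L. Br\"ocker \cite{Br05} and A. Bernig \cite{Be07} for definable ones. The use of unimodular fans to study lattice polytopes under convolution is familiar from R. Morelli's work \cite{M93}.

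\paragraph{Outline.}
\begin{itemize}[leftmargin=4em]
\item[Sec.~\ref{sec:prelim}.] We fix notation and prove the basic properties of support functions that we need. This material is essentially known.
\item[Sec.~\ref{sec:sampling}.] We show that far out along a generic ray, $\EF[\phi]$ is close to the classical Fourier transform of a measure carried by critical points. This yields the reconstruction formula. It also shows that a generic translate of any lattice has no aliasing, and that classical sampling inequalities hold for $\EF$ with the same constants.
\item[Sec.~\ref{sec:aliasing}.] We compute the kernel of the sampled transform. We solve the problem near one frequency, then on a chamber of a rational hyperplane arrangement, and finally glue the chambers. Lattice polytopes appear in the last step.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\begin{enumerate}
\item We fix a real vector space $\V$ of dimension $n\geq 1$ with a Euclidean norm. The unit sphere of $\V^*$ is denoted by $\Sph$.
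\item We write $\1_x$ for the indicator function of $\{x\}$ and $\delta_x$ for the Dirac mass. The group of finitely supported integer-valued measures on a set $X$ is $\Z[X]$. For $\nu\in\Z[\V]$, we set $\F\nu(\xi)=\int e^{-i\dd{\xi}{x}}\d\nu(x)$.
\item For a non-empty compact convex set $K$, we set $h_K(\xi)=\max_K\xi$. Polytopes are non-empty, compact and convex.
\item For a discrete subgroup $L\subset\V$, we set $L^*=\{\xi\in\V^*\,;\,\xi(L)\subseteq 2\pi\Z\}$. If $L$ has rank $k$, then $L^*\simeq\Z^k\times\R^{n-k}$. We call $L$ a \emph{lattice} if $k=n$.
\end{enumerate}

\subsection{Euler calculus}

The word \emph{definable} refers to the o-minimal structure of globally subanalytic sets. We use cell decomposition, definable choice and Whitney stratifications as in \cite{vdD98, DM96}. The group $\CF$ of compactly supported constructible functions is generated by the indicator functions of bounded definable sets. The Euler integral $\chi(\phi)=\int\phi\d\chi$ gives mass $(-1)^j$ to a cell of dimension $j$, and it satisfies Fubini's theorem for definable maps.

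For $\xi\in\V^*$, the pushforward is $\xi_*\phi(t)=\int\phi\,\1_{\{\xi=t\}}\d\chi$. The convolution $(\phi\star\psi)(x)=\int\phi(y)\psi(x-y)\d\chi(y)$ makes $\CF$ a commutative ring with unit $\1_0$. The dual $\D\phi(x)$ is the Euler integral of $\phi$ over a small open ball centered at $x$. The operator $\D$ is an involution that does not enlarge supports, and $\xi_*$ commutes with $\D$ and with $\star$; see \cite{S91} and \cite[Sec.~2.1]{L21}. We call $\phi$ \emph{self-dual} if $\D\phi=\phi$.

\subsection{Support functions}

Let $\phi\in\CF$ and $\xi\in\V^*$. Write $\xi_*\phi=\sum_j n_j\1_{[a_j,b_j]}$ with $a_j\leq b_j$, and set
\begin{equation*}
H_\phi(\xi)=\sum_j n_j\delta_{b_j}\in\Z[\R],\qquad \widehat\phi(\xi)=\sum_j n_je^{-ib_j}.
\end{equation*}
These do not depend on the decomposition, because
\begin{equation*}
E_\phi(\xi,t):=\int_\V\phi\,\1_{\{\xi\geq t\}}\d\chi=H_\phi(\xi)\big([t,+\infty)\big).
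\end{equation*}
The map $H_\phi$ is the \emph{support function} of $\phi$. The measure $H_\phi(\xi)$ has total mass $\chi(\phi)$, and for $s\geq0$ its image under $t\mapsto st$ is $H_\phi(s\xi)$. If $K$ is definable, non-empty, compact and convex, then $H_{\1_K}=\delta_{h_K}$.

\begin{lem}\label{lem:basic}
Let $\phi,\psi\in\CF$.
\begin{enumerate}
\item One has $H_{\phi\star\psi}(\xi)=H_\phi(\xi)*H_\psi(\xi)$. In particular, $\widehat{\phi\star\psi}=\widehat\phi\,\widehat\psi$.
\item The measure $H_{\D\phi}(\xi)$ is the image of $H_\phi(-\xi)$ under $t\mapsto-t$.
\item One has $\EF[\phi]=i\,\widehat{\phi-\D\phi}$.
\item The map $\phi\mapsto H_\phi$ is injective. More precisely, for all $x\in\V$,
\begin{equation*}
\int_\Sph E_\phi(\omega,\dd{\omega}{x})\d\chi(\omega)=\chi(\phi)+(-1)^{n-1}\phi(x).
\end{equation*}
\item The indicator function of a polytope is invertible in $\CF$.
\end{enumerate}
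\end{lem}

\begin{proof}
Statement (i) follows from $\1_{[a,b]}\star\1_{[c,d]}=\1_{[a+c,b+d]}$. Since $\D\1_{[a,b]}=\1_a+\1_b-\1_{[a,b]}$, we have $H_{\D\phi}(\xi)=\sum_jn_j\delta_{a_j}$. This gives (ii), and also (iii) because $\int_a^be^{-it}\d t=i(e^{-ib}-e^{-ia})$.

Statement (iv) is Schapira's formula in the form of \cite{GLM18}. The set $\{\omega\in\Sph\,;\,\dd{\omega}{y-x}\geq0\}$ has Euler characteristic $1$ if $y\neq x$ and $1+(-1)^{n-1}$ if $y=x$, so the formula follows from Fubini's theorem. Finally, for a polytope $P$, the support function of $\1_P\star\D\1_{-P}$ is $\delta_0$ by (i) and (ii), which proves (v).
\end{proof}

For $v\in\V\setminus\{0\}$, we say that $\phi$ is \emph{right-continuous along $v$} if $s\mapsto\phi(x+sv)$ is right-continuous for every $x$.

\begin{ex}
Let $\gamma$ be a subanalytic closed proper convex cone with non-empty interior. A compactly supported $\gamma$-constructible function is an integer combination of indicator functions of bounded definable sets $O\cap C$, where $O=O+\gamma$ is open and $C=C-\gamma$ is closed \cite[Sec.~2.4]{L21}. It is thus right-continuous along every non-zero $v\in-\gamma$.
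\end{ex}

\begin{lem}\label{lem:rc}
If $\phi\in\CF$ is right-continuous along $v$, then $H_\phi(\xi)=0$ whenever $\dd{\xi}{v}\geq0$.
\end{lem}

\begin{proof}
The function $\phi\,\1_{\{\xi\geq t\}}$ is also right-continuous along $v$. On each line directed by $v$, it is a combination of indicator functions of intervals $[\alpha,\beta)$, which have Euler characteristic zero. By Fubini's theorem, $E_\phi(\xi,t)=0$.
\end{proof}

\subsection{Critical points}\label{sec:critical}

Given $\phi\in\CF$, fix a finite definable Whitney stratification of $\supp(\phi)$ such that $\phi$ is constant on each stratum. A point $x\in\supp(\phi)$ is \emph{critical} for $\xi$ if $\xi$ vanishes on the tangent space at $x$ to its stratum. Set
\begin{equation*}
\Delta=\{(\xi,\dd{\xi}{x})\,;\,x\text{ is critical for }\xi\}\subset\V^*\times\R.
\end{equation*}
This set is definable. It is closed, by Whitney's condition (a) and compactness. Its fibers $\Delta_\xi\subset\R$ are finite, since $\xi$ is constant on each $C^1$ cell of critical points in a stratum. By o-minimality, their cardinality is bounded by some integer $N$.

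\begin{lem}\label{lem:critical}
In this situation:
\begin{enumerate}
\item The function $E_\phi$ is locally constant outside $\Delta$, so $H_\phi(\xi)$ is carried by $\Delta_\xi$.
\item The function $\widehat\phi$ is continuous, and the set $\{\xi\,;\,H_\phi(\xi)=0\}$ is closed.
\item There is a dense open definable cone $U_\phi\subseteq\V^*\setminus\{0\}$ on which one can locally write
\begin{equation*}
H_\phi(\xi)=\sum_jm_j\delta_{g_j(\xi)},\qquad g_j(\xi)=\dd{\xi}{x_j(\xi)}\in\Delta_\xi,\qquad \mathrm{d}g_j(\xi)=x_j(\xi),
\end{equation*}
with integers $m_j$, pairwise distinct values $g_j(\xi)$, and $C^2$ maps $x_j$ into $\supp(\phi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the set of $(\xi,t,x)$ with $(\xi,t)\notin\Delta$, $x\in\supp(\phi)$ and $\dd{\xi}{x}\geq t$. By transversality, it is Whitney stratified according to the stratum of $x$ and to whether $\dd{\xi}{x}=t$. Its projection to the complement of $\Delta$ is proper, and is a submersion on each stratum. By Thom's first isotopy lemma \cite[Part~I, Sec.~1.5]{GM88}, this projection is locally trivial compatibly with the strata. This proves (i).

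The function $E_\phi$ is definable and integer-valued, hence bounded. By (i) and dominated convergence, $\xi\mapsto E_\phi(\xi,\cdot)$ is continuous into $\mathrm{L}^1_{\mathrm{loc}}(\R)$. As $H_\phi(\xi)=-\partial_tE_\phi(\xi,\cdot)$ has locally uniformly bounded support, (ii) follows.

By cell decomposition, over a dense open definable subset of $\Sph$, the set $\Delta$ is locally a disjoint union of graphs of continuous functions $g_j$. The masses $m_j$ are locally constant by (i). Choose definably a critical point $x_j(\xi)$ with critical value $g_j(\xi)$. After removing a closed nowhere dense definable set, $x_j$ is $C^2$ and stays locally in one stratum. Extend by homogeneity. Then $\xi\circ\mathrm{d}x_j(\xi)=0$, so $\mathrm{d}g_j=x_j$.
\end{proof}

For $\omega\in U_\phi$, we define the \emph{critical measure}
\begin{equation*}
\nu_\phi^\omega=\sum_jm_j\delta_{x_j(\omega)}\in\Z[\supp(\phi)].
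\end{equation*}
Its image under $\omega$ is $H_\phi(\omega)$. Thus its total mass is $\chi(\phi)$, and $\F\nu_\phi^\omega(\omega)=\widehat\phi(\omega)$.

\section{Reconstruction from samples}\label{sec:sampling}

\subsection{High frequencies}

\begin{lem}\label{lem:high}
Let $\phi\in\CF$ and $\omega\in U_\phi$. There are $c,C>0$ such that for all $R>0$ and $\|\eta\|\leq cR$,
\begin{equation*}
\big|\widehat\phi(R\omega+\eta)-\F\nu_\phi^\omega(R\omega+\eta)\big|\leq C\|\eta\|^2/R.
\end{equation*}
\end{lem}

\begin{proof}
By homogeneity, Lemma~\ref{lem:critical}(iii) and Taylor's formula,
\begin{equation*}
g_j(R\omega+\eta)=R\,g_j(\omega+\eta/R)=\dd{R\omega+\eta}{x_j(\omega)}+O(\|\eta\|^2/R).
\end{equation*}
We conclude because $t\mapsto e^{-it}$ is Lipschitz.
\end{proof}

Denote by $W_R(\omega)$ the ball of center $R\omega$ and radius $R^{1/3}$. On it, the error in Lemma~\ref{lem:high} is $O(R^{-1/3})$. Let $L\subset\V$ be a discrete subgroup. For $u:L^*\to\C$, let $\Av_\omega(u)$ be the limit as $R\to+\infty$, if it exists, of the average of $u$ over $L^*\cap W_R(\omega)$ for the Haar measure of $L^*$. For a lattice, these are finite averages.

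The sets $L^*\cap W_R(\omega)$ are asymptotically invariant under each translation of $L^*$, so non-trivial characters have average zero. In other words,
\begin{equation}\label{eq:characters}
\Av_\omega\big(e^{i\dd{\cdot}{x}}\big)=\1_L(x)\qquad\text{for all }x\in\V.
\end{equation}
Together with Lemma~\ref{lem:high}, this gives for all $\omega\in U_\phi$, $a\in\V^*$ and $x\in\V$:
\begin{equation}\label{eq:average}
\Av_\omega\Big(\widehat\phi(a+\cdot)\,e^{i\dd{a+\cdot}{x}}\Big)=\sum_{\ell\in L}\nu_\phi^\omega(\{x+\ell\})\,e^{-i\dd{a}{\ell}}.
\end{equation}

\subsection{Reconstruction formula}

\paragraph{From all frequencies.} For $F:\V^*\to\C$, set, whenever it makes sense,
\begin{equation*}
\mathcal{M}F(\omega,t)=\sum_{c\geq t}\ \lim_{T\to+\infty}\frac{1}{iT}\int_0^TF(s\omega)\,e^{isc}\d s.
\end{equation*}

\begin{prop}\label{prop:inversion}
Let $\phi\in\CF$ and $F=\EF[\phi]$. For all $x\in\V$,
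\begin{equation}\label{eq:inv}
(\phi-\D\phi)(x)=(-1)^{n-1}\int_\Sph\mathcal{M}F(\omega,\dd{\omega}{x})\d\chi(\omega).
\end{equation}
If $\phi$ is right-continuous along $v$, then
\begin{equation}\label{eq:inv-rc}
\phi(x)=(-1)^{n-1}\int_{\{\omega\in\Sph\,;\,\dd{\omega}{v}<0\}}\mathcal{M}F(\omega,\dd{\omega}{x})\d\chi(\omega).
\end{equation}
\end{prop}

\begin{proof}
Set $\psi=\phi-\D\phi$, so that $\chi(\psi)=0$. For $s>0$, Lemma~\ref{lem:basic}(iii) gives $F(s\omega)=i\sum_cH_\psi(\omega)(\{c\})\,e^{-isc}$. Hence $\mathcal{M}F=E_\psi$, and \eqref{eq:inv} is Lemma~\ref{lem:basic}(iv).

Suppose that $\phi$ is right-continuous along $v$. By Lemma~\ref{lem:rc}, we have $\chi(\phi)=0$ and $H_\phi(\omega)=0$ when $\dd{\omega}{v}\geq0$. When $\dd{\omega}{v}<0$, Lemma~\ref{lem:basic}(ii) then gives $H_{\D\phi}(\omega)=0$, so $H_\phi(\omega)=H_\psi(\omega)$. Now \eqref{eq:inv-rc} is Lemma~\ref{lem:basic}(iv) applied to $\phi$.
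\end{proof}

\begin{rk}
By Lemma~\ref{lem:basic}(iii), the transform depends only on $\phi-\D\phi$, so nothing more can be recovered in general. When $n$ is odd, $\phi-\D\phi=2\phi$ almost everywhere.
\end{rk}

\paragraph{From a lattice.} Let $L$ be a lattice, and let $\Omega\subset\V$ satisfy the \emph{Nyquist condition}
\begin{equation}\tag{N}\label{eq:nyquist}
(\Omega-\Omega)\cap L=\{0\}.
\end{equation}
For $u:L^*\to\C$, set
\begin{equation*}
\mathcal{S}u(\omega)=\sum_{x\in\Omega}\Av_\omega\big(u\,e^{i\dd{\cdot}{x}}\big)\,e^{-i\dd{\omega}{x}}
\end{equation*}
at every $\omega$ for which all the averages exist and only finitely many are non-zero.

\begin{thm}[Sampling]\label{thm:sampling}
Assume \eqref{eq:nyquist}. Let $\phi\in\CF$ be supported in $\Omega$, and let $u$ be the restriction of $\EF[\phi]$ to $L^*$. Then $\mathcal{S}u$ is defined almost everywhere, and $\EF[\phi]$ is the unique continuous function almost everywhere equal to it. Consequently:
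\begin{enumerate}
\item formula \eqref{eq:inv} reconstructs $\phi-\D\phi$ from $u$;
\item if $\phi$ is right-continuous along $v$, and in particular if $\phi$ is $\gamma$-constructible and $v\in-\gamma\setminus\{0\}$, formula \eqref{eq:inv-rc} reconstructs $\phi$ from $u$.
\end{enumerate}
Conversely, if a non-empty open set $\Omega$ violates \eqref{eq:nyquist}, then for every $\gamma$, two distinct $\gamma$-constructible functions with compact support in $\Omega$ have the same samples on $L^*$.
\end{thm}

\begin{proof}
Set $\psi=\phi-\D\phi$ and let $\omega\in U_\psi$. The measure $\nu_\psi^\omega$ is carried by $\Omega$. For $x\in\Omega$, condition \eqref{eq:nyquist} and formula \eqref{eq:average} with $a=0$ give $\Av_\omega(u\,e^{i\dd{\cdot}{x}})=i\,\nu_\psi^\omega(\{x\})$. Therefore,
\begin{equation*}
\mathcal{S}u(\omega)=i\,\F\nu_\psi^\omega(\omega)=i\,\widehat\psi(\omega)=\EF[\phi](\omega).
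\end{equation*}
The dense open definable set $U_\psi$ has full measure, and $\EF[\phi]$ is continuous by Lemma~\ref{lem:critical}(ii). This proves the direct statement.

For the converse, suppose that $x$ and $x+\ell$ lie in $\Omega$, with $\ell\in L\setminus\{0\}$. Take a non-zero $\gamma$-constructible function $\phi$ supported in a small ball around $x$. Its translate by $\ell$ is supported in $\Omega$ and has transform $e^{-i\dd{\cdot}{\ell}}\EF[\phi]$, which equals $\EF[\phi]$ on $L^*$.
\end{proof}

\subsection{Other sets of frequencies}

\paragraph{Translated lattices.} Since constructible functions take integer values, almost every translate of a lattice needs no Nyquist condition, however sparse the lattice is.

\begin{prop}
Let $\ell_1,\dots,\ell_n$ be a basis of a lattice $L$, and let $a\in\V^*$. The following are equivalent:
\begin{enumerate}
\item every $\phi\in\CF$ such that $\EF[\phi]$ vanishes on $a+L^*$ is self-dual;
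\item the numbers $z_j=e^{-i\dd{a}{\ell_j}}$ are algebraically independent over $\Q$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (ii), let $\EF[\phi]$ vanish on $a+L^*$, and apply \eqref{eq:average} to $\psi=\phi-\D\phi$. The left-hand side is zero, and the right-hand side is a Laurent polynomial in the $z_j$ with integer coefficients. Thus $\nu_\psi^\omega=0$ for all $\omega\in U_\psi$. Then $H_\psi=0$ by Lemma~\ref{lem:critical}(ii), so $\psi=0$.

Conversely, suppose that a non-zero integer polynomial $p$ vanishes at $(z_1,\dots,z_n)$. The function $\mu=p(\1_{\ell_1},\dots,\1_{\ell_n})\in\CF$ is non-zero and finitely supported, and $\widehat\mu$ vanishes on $a+L^*$. For a small closed ball $B$, the function $\mu\star\1_B$ is not self-dual, and its transform is $\widehat\mu\cdot\EF[\1_B]$.
\end{proof}

\paragraph{Irregular sets.} Let $K\subset\V$ be compact. We say that $\Sigma\subseteq\V^*$ is \emph{sampling for $K$ with constant $C$} if $\sup_{\V^*}|G|\leq C\sup_\Sigma|G|$ whenever $G$ is the classical Fourier transform of a smooth complex function supported in $K$.

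\begin{thm}\label{thm:transfer}
Let $\Sigma$ be sampling for $K$ with constant $C$. For every $\phi\in\CF$ supported in the interior of $K$,
\begin{equation}\label{eq:transfer}
\sup_{\V^*}\big|\EF[\phi]\big|\leq C\limsup_{\xi\in\Sigma,\ \|\xi\|\to\infty}\big|\EF[\phi](\xi)\big|.
\end{equation}
\end{thm}

\begin{proof}
Let $\lambda$ be the upper limit in \eqref{eq:transfer}. Set $\psi=\phi-\D\phi$, fix $\omega\in U_\psi$ and write $\nu=\nu_\psi^\omega$. Let $b$ be the Fourier transform of a smooth probability density supported in a small ball around $0$. Then $|b|\leq1=b(0)$, and $b$ tends to $0$ at infinity. The function $G_R=\F\nu\cdot b(\cdot-R\omega)$ is the Fourier transform of a smooth function supported in $K$.

As $R\to+\infty$, we have $|G_R|\leq\lambda+o(1)$ on $\Sigma\cap W_R(\omega)$ by Lemma~\ref{lem:high}, and $|G_R|=o(1)$ outside $W_R(\omega)$. Hence
\begin{equation*}
|\F\nu(R\omega)|=|G_R(R\omega)|\leq C\lambda+o(1).
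\end{equation*}
The function $R\mapsto\F\nu(R\omega)$ is almost periodic, so its value at $R=1$ is a limit of values at infinity. Thus $|\EF[\phi](\omega)|=|\F\nu(\omega)|\leq C\lambda$. We conclude by density of $U_\psi$.
\end{proof}

\begin{cor}
Let $K$ be a symmetric convex body and $0\leq\rho<\pi/2$. Suppose that every point of $\V^*$ is at distance at most $\rho$ from a point of $\Sigma$ for the norm $h_K$. Then \eqref{eq:transfer} holds with $C=1/\cos\rho$ for every $\phi\in\CF$ supported in $K$. If $K$ is definable, both this constant and the bound $\pi/2$ are optimal.
\end{cor}

\begin{proof}
Beurling's theorem, in the form proved by Olevskii and Ulanovskii \cite[Thm.~3]{OU11}, states that such a set $\Sigma$ is sampling for $K$ with constant $1/\cos\rho$. Apply it to $(1+\eps)K$ and $(1+\eps)\rho$, use Theorem~\ref{thm:transfer}, and let $\eps\to0$.

For optimality, recall that $\EF[\1_K]=2\sin h_K$. For $\rho\leq\pi/2$, moving radially shows that $\Sigma=\{|\sin h_K|\leq\cos\rho\}$ satisfies the covering assumption. It gives equality in \eqref{eq:transfer} if $\rho<\pi/2$, and $\EF[\1_K]$ vanishes on it if $\rho=\pi/2$.
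\end{proof}

\section{Aliasing}\label{sec:aliasing}

We now drop all conditions on supports other than compactness. The results are in Section~\ref{sec:results}, and the remaining subsections contain their proofs.

\subsection{Results}\label{sec:results}

Let $L\subset\V$ be a discrete subgroup of any rank $k$. Denote by $\I$ the ideal of $(\CF,\star)$ generated by the functions $\1_P-\1_0$, where $P$ runs over the polytopes with vertices in $L$. It contains the ideal $\J$ generated by the functions $\1_\ell-\1_0$ for $\ell\in L$.

\begin{thm}[Aliasing]\label{thm:aliasing}
For $\phi\in\CF$, the following are equivalent:
\begin{enumerate}
\item $\EF[\phi]$ vanishes on $L^*$;
\item $\limsup_{\xi\in L^*,\,\|\xi\|\to\infty}|\EF[\phi](\xi)|<\sqrt3$;
\item $\phi$ is the sum of a self-dual function and an element of $\I$.
\end{enumerate}
If $\phi$ is right-continuous along some vector, and in particular if it is $\gamma$-constructible, they are also equivalent to $\phi\in\I$.
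\end{thm}

The core of the proof is the following description of $\I$.

\begin{prop}\label{prop:ideal}
For $\psi\in\CF$, the following are equivalent:
\begin{enumerate}[label=\normalfont(\alph*)]
\item $\widehat\psi$ vanishes on $L^*$;
\item for every $\omega\in U_\psi$, the image of $\nu_\psi^\omega$ in $\Z[\V/L]$ is zero;
\item $\psi\in\I$.
\end{enumerate}
\end{prop}

\begin{ex}[Optimality of $\sqrt3$]
Let $\ell$ belong to a basis of $L$, and let $\phi=\1_{[0,\ell/3]}$. Then $|\EF[\phi](\xi)|=|1-e^{-i\dd{\xi}{\ell}/3}|$ takes exactly the values $0$ and $\sqrt3$ on $L^*$.
\end{ex}

\begin{ex}[Translations and segments do not suffice]
Set $w_\phi(\xi)=\int_\R\xi_*\phi(t)\d t$. Decomposing into closed intervals, one sees that $w_{\D\phi}=-w_\phi$ and $w_{\phi\star\psi}=\chi(\phi)w_\psi+\chi(\psi)w_\phi$. Suppose that $\phi$ is the sum of a self-dual function and of terms $(\1_P-\1_0)\star\psi$ with $\dim P\leq1$. Then $w_\phi$ is a combination of functions $|\dd{\cdot}{\ell}|$, so its singular support is a union of hyperplanes.

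Now let $L=\Z^3$ and $\phi=\1_T-\1_0\in\I$, where $T$ is the standard tetrahedron. Then
\begin{equation*}
w_\phi(\xi)=\max(0,\xi_1,\xi_2,\xi_3)-\min(0,\xi_1,\xi_2,\xi_3).
\end{equation*}
Its singular support coincides with $\{\xi_1=0\}$ near $(0,1,2)$, but does not contain $(0,1,-1)$. Hence $\phi$ has no such decomposition.
\end{ex}

For the proofs, fix a basis $\ell_1,\dots,\ell_n$ of $\V$ whose first $k$ vectors form a basis of $L$. It identifies $\V^*$ with $Y\oplus Y'=\R^k\oplus\R^{n-k}$, and $L^*$ with $2\pi\Z^k\oplus Y'$.

\subsection{Piecewise-linear changes of frequency}

Let $\phi\in\CF$, and let $(K_y)_{y\in\supp(\phi)}$ be a definable, uniformly bounded family of non-empty compact convex sets. The function $\Phi(x)=\int\phi(y)\1_{K_y}(x)\d\chi(y)$ belongs to $\CF$. A non-empty compact convex set has Euler characteristic $1$, so Fubini's theorem gives
\begin{equation}\label{eq:family}
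E_\Phi(\xi,t)=\int_\V\phi(y)\,\1_{\{h_{K_y}(\xi)\geq t\}}\d\chi(y).
\end{equation}
We call a map $r:\V^*\to\V^*$ \emph{piecewise linear} if $\V^*$ is covered by finitely many closed polyhedral cones on each of which $r$ is linear.

\begin{lem}\label{lem:pullback}
Let $r$ be piecewise linear.
\begin{enumerate}
\item There is a unique ring endomorphism $r^*$ of $\CF$ such that $H_{r^*\phi}=H_\phi\circ r$.
\item Let $y\in\V$. If the linear pieces of $\xi\mapsto\dd{r(\xi)}{y}$ are given by vectors of $L$, then $r^*\1_y-\1_0\in\I$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $p_y(\xi)=\dd{r(\xi)}{y}$. Choose non-zero vectors $v_1,\dots,v_m$ such that $r$ is linear on each chamber cut out by the hyperplanes $v_j^\perp$, and set $Z=M\sum_j[-v_j,v_j]$. Across a wall contained in $v_j^\perp$, the gradient of $p_y$ jumps by $O(\|y\|)v_j$, and that of $h_Z=M\sum_j|\dd{\cdot}{v_j}|$ by at least $2Mv_j$. For large $M$, the function $h_Z+p_y$ is therefore convex for all $y\in\supp(\phi)$. It is the support function of a polytope $K_y$.

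For this family, \eqref{eq:family} reads $E_\Phi(\xi,t)=E_\phi(r(\xi),t-h_Z(\xi))$, that is, $H_\Phi=\delta_{h_Z}*(H_\phi\circ r)$. We define $r^*\phi$ as the convolution of $\Phi$ with the inverse of $\1_Z$. The rest of (i) follows from Lemma~\ref{lem:basic}(i) and (iv).

For (ii), repeat the construction for the single function $p_y$. Take $M$ to be an integer and the $v_j$ to be the non-zero differences of the linear pieces of $p_y$. The vertices of $Z$ and $K_y$ are the gradients of $h_Z$ and $h_Z+p_y$ on the chambers, so they lie in $L$. Since $r^*\1_y\star\1_Z=\1_{K_y}$ and $\1_Z\equiv\1_{K_y}\equiv\1_0$ modulo $\I$, the result follows.
\end{proof}

Consider a decomposition $\V^*=X\oplus X'$ and a complete simplicial fan in $X$, with a generator $u_\rho$ on each ray $\rho$. Every $\eta\in X$ is uniquely written $\eta=\sum_\rho p_\rho(\eta)u_\rho$, where $p_\rho(\eta)>0$ for the rays of the smallest cone containing $\eta$, and $p_\rho(\eta)=0$ for the other rays. For a cone $\tau$ of the fan, define a piecewise-linear map $r_\tau$ with values in $\tau+X'$, and a function $\phi_\tau$, by
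\begin{equation*}
r_\tau(\eta+\zeta)=\sum_{\rho\preceq\tau}p_\rho(\eta)u_\rho+\zeta,\qquad \phi_\tau=\sum_{\tau'\preceq\tau}(-1)^{\dim\tau-\dim\tau'}\,r_{\tau'}^*\phi.
\end{equation*}
Here $\eta\in X$, $\zeta\in X'$, and $\preceq$ is the face relation.

\begin{lem}\label{lem:fan}
One has $\phi=\sum_\tau\phi_\tau$. Moreover, $H_{\phi_\tau}(\eta+\zeta)=0$ unless $\tau$ is a face of the smallest cone containing $\eta$.
\end{lem}

\begin{proof}
Let $\sigma$ be this smallest cone and $\xi=\eta+\zeta$. If $\tau$ has a ray $\rho$ that is not a ray of $\sigma$, then $p_\rho(\eta)=0$. The terms of $H_{\phi_\tau}(\xi)$ then cancel in pairs, obtained by adding or removing $\rho$. By M\"obius inversion on the faces of $\sigma$, we have $\sum_{\tau\preceq\sigma}H_{\phi_\tau}(\xi)=H_\phi(r_\sigma(\xi))=H_\phi(\xi)$. We conclude by Lemma~\ref{lem:basic}(iv).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ideal}}

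If $P$ has its vertices in $L$, then $\widehat{\1_P}=e^{-ih_P}$ equals $1$ on $L^*$. Thus (c) implies (a). By \eqref{eq:average}, (a) implies (b). If $L=0$, then (b) implies that $H_\psi$ vanishes on $U_\psi$, hence everywhere, and so $\psi=0$.

From now on, assume (b) with $L\neq0$ and $\psi\neq0$. Let $\Delta$ and $N$ be attached to $\psi$ as in Section~\ref{sec:critical}, and let $d$ be the diameter of $\supp(\psi)$. Consider the finite set
\begin{equation*}
A=\{\ell\in L\,;\,0<\|\ell\|\leq2Nd\}\cup\{\ell_1,\dots,\ell_k\}.
\end{equation*}
A \emph{chamber} is now a connected component of $\V^*\setminus\bigcup_{\ell\in A}\ell^\perp$. It is an open convex cone, contained in an open half-space and invariant under translation by $Y'$.

\begin{lem}\label{lem:chamber}
For every chamber $\Gamma$, there is $\theta_\Gamma\in\J$ such that $H_\psi=H_{\theta_\Gamma}$ on $\overline\Gamma$.
\end{lem}

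We first deduce the proposition from this lemma.

\begin{proof}[End of the proof of Proposition~\ref{prop:ideal}]
The closed chambers cut out a complete rational fan in $Y=\R^k$. By \cite[Sec.~2.6]{F93}, it has a simplicial refinement in which the primitive generators $u_\rho$ of every maximal cone form a basis of $\Z^k$. Use this refinement, with $X=Y$ and $X'=Y'$.

On each maximal cone, $p_\rho$ is zero or a vector of the dual basis, so it belongs to $L$. For $\ell\in L$, the function $\dd{r_\tau(\cdot)}{\ell}=\sum_{\rho\preceq\tau}\dd{u_\rho}{\ell}\,p_\rho$ thus has its linear pieces in $L$. By Lemma~\ref{lem:pullback}, we get $r_\tau^*(\J)\subseteq\I$.

The image of $r_\tau$ lies in the closure of a chamber $\Gamma$. Hence $r_\tau^*\psi=r_\tau^*\theta_\Gamma\in\I$ for every $\tau$. By Lemma~\ref{lem:fan}, $\psi$ is an integer combination of these functions, so $\psi\in\I$.
\end{proof}

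The proof of Lemma~\ref{lem:chamber} needs two further lemmas. The first is its local version.

\begin{lem}\label{lem:local}
Let $\xi_0$ belong to a chamber. There is $\theta\in\J$ such that $H_\psi=H_\theta$ near $\xi_0$.
\end{lem}

\begin{proof}
Let $c_1<\dots<c_q$ be the points of $\Delta_{\xi_0}$, so that $q\leq N$. Choose $t_0<c_1<t_1<\dots<c_q<t_q$. Since $\Delta$ is closed and $\supp(\psi)$ is bounded, any given neighborhood of $\Delta_{\xi_0}$ contains $\Delta_\xi$ for $\xi$ close enough to $\xi_0$.

\emph{Separating the critical values.} For $0\leq a\leq q$, choose $z_a\in\V$ with $\dd{\xi_0}{z_a}=t_a$. Let $\Phi_a$ be obtained from $\psi$ and the segments $K_y=[y,z_a]$ as in \eqref{eq:family}. Then $E_{\Phi_a}(\xi,t)$ equals $E_\psi(\xi,t)$ if $t>\dd{\xi}{z_a}$, and $\chi(\psi)$ otherwise. Set
\begin{equation*}
\Psi_a=\Phi_a+\big(E_\psi(\xi_0,t_a)-\chi(\psi)\big)\1_{z_a}.
\end{equation*}
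As $E_\psi$ is constant near $(\xi_0,t_a)$, we have $E_{\Psi_a}(\xi,t)=E_\psi(\xi,\max(t,t_a))$ for $\xi$ near $\xi_0$ and all $t$. Put $\psi_a=\Psi_{a-1}-\Psi_a$ for $1\leq a\leq q$. Near $\xi_0$, the measure $H_{\psi_a}(\xi)$ is the restriction of $H_\psi(\xi)$ to $(t_{a-1},t_a)$, and $H_\psi=\sum_aH_{\psi_a}$.

\emph{Choosing translations.} Join $a$ and $b$ by an edge if $c_a-c_b=\dd{\xi_0}{\ell}$ for some $\ell\in L$ with $\|\ell\|\leq d$. Choose a root in each component of this graph, and add up such vectors along a shortest path from the root to $a$. We obtain $v_a\in L$ with $\|v_a\|\leq(N-1)d$, such that $c_a-c_b=\dd{\xi_0}{v_a-v_b}$ whenever $a$ and $b$ lie in the same component.

Let $\xi\in U_\psi$ be close to $\xi_0$, and write $\nu_\psi^\xi=\sum_jm_j\delta_{x_j}$. Let $a(j)$ be the index such that $\dd{\xi}{x_j}$ is close to $c_{a(j)}$. Suppose that $\ell=x_j-x_{j'}$ belongs to $L$, and set $a=a(j)$ and $b=a(j')$. Then $\|\ell\|\leq d$, and the number $c_a-c_b-\dd{\xi_0}{\ell}$ is as small as we wish if $\xi$ is close enough to $\xi_0$. This number lies in a finite set independent of $\xi$, so it is zero for $\xi$ in a fixed neighborhood of $\xi_0$.

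Hence $a$ and $b$ lie in the same component, and $\xi_0$ vanishes on $\ell-v_a+v_b$. This vector of $L$ has norm at most $2Nd$. As $\xi_0$ lies in a chamber, the vector is zero. In other words, $x_j-v_{a(j)}$ depends only on the class of $x_j$ modulo $L$. By (b), it follows that
\begin{equation*}
\sum_jm_j\,\delta_{x_j-v_{a(j)}}=0.
\end{equation*}
Taking the image under $\xi$, we see that the support function of $\sum_a\1_{-v_a}\star\psi_a$ vanishes at $\xi$. By Lemma~\ref{lem:critical}(ii), it vanishes on a neighborhood of $\xi_0$. Thus $\theta=\sum_a(\1_0-\1_{-v_a})\star\psi_a$ has the required property.
\end{proof}

For $\phi\in\CF$, denote by $\Pi\phi=\sum_{\ell\in L}\phi(\cdot+\ell)$ its periodization. The operator $\Pi$ vanishes on $\J$.

\begin{lem}\label{lem:box}
Let $\Gamma$ be a chamber. Let $B\subset\V$ be a bounded set defined by finitely many inequalities, each of the form $\lambda\geq s$ or $\lambda<s$ with $\lambda\in\Gamma$ and $s\in\R$. Then $\int_B\Pi\psi\d\chi=0$.
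\end{lem}

\begin{proof}
Set $\beta=\1_{-B}$. The integral equals $\Pi(\psi\star\beta)(0)$, so it suffices to prove that $\psi\star\beta\in\J$.

Let $G\subset\Gamma\cup\{0\}$ be the closed convex cone generated by the forms $\lambda$ that define $B$. We claim that $H_\beta(\xi)=0$ if $\xi=0$ or $\xi\notin G$. In both cases, there is $v\in\V$ such that $\dd{\xi}{v}\leq0$ and $\dd{\lambda}{v}>0$ for all these forms. For $\xi=0$, take any $v_0$ that is positive on $\Gamma$. For $\xi\notin G$, take a vector that is non-negative on $G$ and negative at $\xi$, and add a small positive multiple of $v_0$. Then $\1_B$ is right-continuous along $v$, so $\beta$ is right-continuous along $-v$. The claim follows from Lemma~\ref{lem:rc}.

By Lemma~\ref{lem:local} and compactness, there is $\eps>0$ such that, on each ball of radius $\eps$ centered on $G\cap\Sph$, the map $H_\psi$ agrees with the support function of an element of $\J$. Choose a complete simplicial fan in $X=\V^*$ whose cones meet $\Sph$ in sets of diameter less than $\eps$. Write $\beta=\sum_\tau\beta_\tau$ as in Lemma~\ref{lem:fan}.

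If $\tau\cap G=\{0\}$, then $H_\beta$ vanishes on $\tau$, so $\beta_\tau=0$. Otherwise, all the cones containing $\tau$ share a point of $G\cap\Sph$. By homogeneity, there is $\theta\in\J$ such that $H_\psi=H_\theta$ on their union. Outside this union, $H_{\beta_\tau}$ vanishes. Hence $H_{\psi-\theta}*H_{\beta_\tau}=0$ everywhere, and $\psi\star\beta_\tau=\theta\star\beta_\tau\in\J$. Summing over $\tau$ gives the result.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chamber}]
The open cone $\Gamma\cap Y$ contains a basis $y_1,\dots,y_k$ of $\Z^k$. Indeed, choose a primitive vector $y_1$ in it, complete it to a basis, and add a large multiple of $y_1$ to the other vectors. The set $Q=\{0\leq y_i<1,\ 1\leq i\leq k\}\subset\V$ is a fundamental domain for $L$. Set
\begin{equation*}
\psi'=\1_Q\cdot\Pi\psi=\sum_{\ell\in L}\1_{-\ell}\star(\psi\,\1_{Q+\ell}).
\end{equation*}
The sum is finite, so $\psi'\in\CF$ and $\theta_\Gamma:=\psi-\psi'\in\J$.

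Let $w_1,\dots,w_{n-k}$ be a basis of $Y'$, and let $M$ bound all the $|w_j|$ on $\supp(\psi)$. The $w_j$ vanish on $L$, so $M$ also bounds them on $\supp(\Pi\psi)$. For $\xi\in\Gamma$ and $t\in\R$, consider
\begin{equation*}
B=Q\cap\{\xi\geq t\}\cap\{y_1\pm w_j\geq-M,\ 1\leq j\leq n-k\}.
\end{equation*}
This set is bounded, and the forms $y_i$, $\xi$ and $y_1\pm w_j$ belong to $\Gamma$. The inequalities $y_1\pm w_j\geq-M$ hold wherever $\psi'\neq0$. Therefore, by Lemma~\ref{lem:box},
\begin{equation*}
E_{\psi'}(\xi,t)=\int_B\Pi\psi\d\chi=0.
\end{equation*}
Thus $H_{\psi'}$ vanishes on $\Gamma$, and hence on $\overline\Gamma$ by Lemma~\ref{lem:critical}(ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:aliasing}}

\begin{proof}
Set $\psi=\phi-\D\phi$. Then $\EF[\phi]=i\,\widehat\psi$, $\D\psi=-\psi$ and $\chi(\psi)=0$.

Let $\theta\in\I$. Then $\widehat\theta$ vanishes on $L^*$. So does $\widehat{\D\theta}$, since $\widehat{\D\theta}(\xi)$ is the complex conjugate of $\widehat\theta(-\xi)$ by Lemma~\ref{lem:basic}(ii). Thus (iii) implies (i), which clearly implies (ii).

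Assume (ii). We first show that $\psi$ satisfies condition (b) of Proposition~\ref{prop:ideal}. Suppose that for some $\omega\in U_\psi$, the image of $\nu_\psi^\omega$ in $\Z[\V/L]$ is non-zero. Its masses $M_c$ have sum zero, so $\sum_cM_c^2$ is even. If $\sum_cM_c^2\geq4$, then Lemma~\ref{lem:high} and \eqref{eq:characters} give $\Av_\omega(|\widehat\psi|^2)=\sum_cM_c^2\geq4$, contradicting (ii).

Otherwise, the image is a difference of two Dirac masses. Then $|\F\nu_\psi^\omega|=|1-\kappa|$ on $L^*$ for a non-trivial character $\kappa$ of $L^*$. By \eqref{eq:characters} and Weyl's criterion, the values of $\kappa$ on $L^*\cap W_R(\omega)$ become equidistributed in a non-trivial closed subgroup of the unit circle. Every such subgroup contains a point $z$ with $|1-z|\geq\sqrt3$. By Lemma~\ref{lem:high}, this again contradicts (ii). So (b) holds, and $\widehat\psi$ vanishes on $L^*$ by Proposition~\ref{prop:ideal}.

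It remains to write $\psi=\theta-\D\theta$ with $\theta\in\I$. In the coordinates of Section~\ref{sec:results}, define piecewise-linear maps
\begin{equation*}
\pi_j(\xi)=(\xi_1,\dots,\xi_j,0,\dots,0),\qquad\pi_j^\pm(\xi)=(\xi_1,\dots,\xi_{j-1},\xi_j^\pm,0,\dots,0),
\end{equation*}
where $s^+=\max(s,0)$ and $s^-=\min(s,0)$. Set $T^\pm=\sum_{j=1}^n\big((\pi_j^\pm)^*-\pi_{j-1}^*\big)$. For each $\xi$, the points $\pi_j^+(\xi)$ and $\pi_j^-(\xi)$ are $\pi_j(\xi)$ and $\pi_{j-1}(\xi)$ in some order. Therefore,
\begin{equation*}
T^+\psi+T^-\psi=\pi_n^*\psi-\pi_0^*\psi=\psi-\chi(\psi)\1_0=\psi.
\end{equation*}
Since $-\pi_j^+(-\xi)=\pi_j^-(\xi)$, Lemma~\ref{lem:basic}(ii) gives $\D T^+=T^-\D$. The function $\theta=T^+\psi$ thus satisfies $\theta-\D\theta=T^+\psi+T^-\psi=\psi$, so $\phi-\theta$ is self-dual. The maps $\pi_j$ and $\pi_j^+$ preserve $L^*$, so $\widehat\theta$ vanishes on $L^*$. By Proposition~\ref{prop:ideal}, $\theta\in\I$. This proves (iii).

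Finally, let $\phi$ be right-continuous along some vector. By Lemmas~\ref{lem:rc} and~\ref{lem:basic}(ii), at each $\xi$ one of $\widehat\phi(\xi)$ and $\widehat{\D\phi}(\xi)$ is zero. Hence (i) implies that $\widehat\phi$ vanishes on $L^*$, and $\phi\in\I$ by Proposition~\ref{prop:ideal}.
\end{proof}

\end{document}
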